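# Continuous-trace groupoid crossed products with arbitrary isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulman, Muhly and Williams determined when a groupoid crossed product $A\rtimes G$ has continuous trace, assuming that $A$ has continuous trace and that $G$ acts freely on $\hat A$. We give necessary and sufficient conditions without either assumption, and a parallel criterion for bounded trace. We deduce that $C^*(G)$ has continuous trace if and only if the isotropy varies continuously, the C\*-algebra of the isotropy bundle has continuous trace, and $G$ is proper modulo its isotropy. The isotropy groups need not be abelian or amenable.

## 1. Introduction

Throughout, $G$ is a second countable locally compact Hausdorff groupoid with a Haar system. It acts continuously on an upper semicontinuous C\*-bundle $\mathcal A$ over $G^{(0)}$ whose section algebra $A=C_0(G^{(0)},\mathcal A)$ is separable. We write $B=A\rtimes G$ for the full crossed product, $G_x=s^{-1}(x)$, $S_x$ for the isotropy group at $x$, and $\operatorname{Iso}(G)=\bigcup_xS_x$. Compact subsets of spectra need not be closed or Hausdorff.

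### Previous results

- Fulman, Muhly and Williams [FMW] asked when $B$ has continuous trace. If $A$ has continuous trace and $G$ acts freely on $\hat A$, they proved that this happens exactly when the action on $\hat A$ is proper.
- For a *group* acting freely on $\operatorname{Prim}A$, Archbold and an Huef [AH1] proved that $B$ has continuous trace if and only if $A$ has continuous trace and the action on $\hat A$ is proper. They also characterised bounded trace for these actions.
- For *abelian* isotropy, Muhly, Renault and Williams [MRW] proved that $C^*(G)$ has continuous trace if and only if the isotropy varies continuously and $G/\operatorname{Iso}(G)$ is proper. This is still the criterion quoted in [vWW]. Clark and an Huef [CH] treated bounded trace for continuously varying abelian isotropy.
- For transformation groups, Williams [W] gave a criterion for non-abelian stabilisers *assuming* that they vary continuously. Echterhoff [E1] removed that assumption for classes of actions that include all actions of compact and of discrete groups. In [E2] he treated non-free actions of abelian groups on continuous-trace algebras under additional hypotheses.

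### New results

Let $\mathcal S$ be the space of all closed subgroups $H$ of the groups $S_x$, with the Fell topology, and put $p(H)=x$. The group bundle $\Sigma=\{(h,H):h\in H\}$ over $\mathcal S$ has a Haar system [Re, §1]. Following Fell [Fe] and Renault [Re], let $D$ be the crossed product of $p^*\mathcal A$ by $\Sigma$. It is a $C_0(\mathcal S)$-algebra with fibres $A(p(H))\rtimes H$, so
$$\hat D=\{(H,\pi):H\in\mathcal S,\ \pi\in (A(p(H))\rtimes H)^\wedge\}.$$
The groupoid $G$ acts on $\hat D$ by conjugation. For $\Lambda\subset\hat D$, let $D_\Lambda$ be the quotient of $D$ whose spectrum is the closure $\overline\Lambda$. Put
$$\Omega=\{(H,\pi)\in\hat D: H=S_{p(H)}\}.$$

**Theorem A.** *(1) The crossed product $B$ has continuous trace if and only if the following three conditions hold.*

- *(i) $D_\Omega$ has continuous trace.*
- *(ii) For every $(H,\pi)\in\overline\Omega$, with $x=p(H)$, the representation $\operatorname{Ind}_H^{S_x}\pi$ of $A(x)\rtimes S_x$ is irreducible.*
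- *(iii) For every compact $F\subset\hat D$ there is a compact $K\subset G$ such that, whenever $z=(H,\pi)$ and $\gamma z$ both lie in $F\cap\Omega$, we have $\gamma\in KH$.*

*In this case induction gives a bijection $\Omega/G\to\hat B$, and $\overline{\operatorname{Ind}E}=\operatorname{Ind}\overline E$ for every invariant $E\subset\Omega$.*

*(2) $B$ has bounded trace if and only if $D_\Omega$ has bounded trace and the following condition holds.*

- *(iii′) For every compact $F\subset\hat D$ there are a compact $K\subset G$ and $k\in\mathbb N$ such that, for every $z=(H,\pi)\in\Omega$, the set $\{\gamma\in G_{p(H)}:\gamma z\in F\}$ is covered by $k$ sets of the form $K\eta H$.*

Theorem A reduces the question of [FMW] to the isotropy groups and a properness condition. It does not decide which individual groups have continuous-trace C\*-algebras. For $A$ of continuous trace, as in [FMW], one first replaces $G$ by $G\ltimes\hat A$ (see [FMW, §2]), so that the $S_x$ become the stabilisers of points of $\hat A$.

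If $x\mapsto S_x$ is continuous, then $\Omega$ is closed, $D_\Omega=A\rtimes\operatorname{Iso}(G)$, and (ii) is automatic. With coefficients, however, continuity is not necessary.

*Example.* Let $(\mathbb Z/2)^2$ act on $C_0(\mathbb R)\otimes M_2$. The first generator reflects $\mathbb R$, the second fixes $\mathbb R$, and they act on $M_2$ by conjugation by anticommuting Pauli matrices. The isotropy of the transformation groupoid jumps at $0$. Here $D_\Omega=C_0(\mathbb R,M_2\oplus M_2)\oplus M_4$. The two points of $\overline\Omega\setminus\Omega$ induce to four-dimensional, hence irreducible, representations of $A(0)\rtimes S_0=M_4$. Thus (i)–(iii) hold.

Without coefficients this cannot happen.

**Theorem B.** *$C^*(G)$ has continuous trace if and only if*

- *(a) $x\mapsto S_x$ is continuous;*
- *(b) $C^*(\operatorname{Iso}(G))$ has continuous trace;*
- *(c) $G/\operatorname{Iso}(G)$ is proper, that is, for each compact $L\subset G^{(0)}$ there is a compact $K\subset G$ with $G|_L\subset K\cdot\operatorname{Iso}(G)$.*

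This removes the commutativity hypothesis of [MRW] and, for second countable transformation groups, the continuity hypothesis of [W].

The last theorem extends the continuous-trace theorems of [FMW] and [AH1]. Both hypotheses of [FMW] become conclusions.

**Theorem C.** *Suppose that the points with trivial stabiliser are dense in $\operatorname{Prim}A$. Then $B$ has continuous trace if and only if $A$ has continuous trace and $G$ acts freely and properly on $\hat A$.*

There are two main ingredients. Theorem 4.1 computes ultraproducts of representations induced from varying subgroups. Proposition 7.1, proved by a Perron–Frobenius argument, lets us dispense with amenability in Theorem B.

## 2. Induced representations

We recall the standard facts that we use; see [Re, MW, Go, IW].

The space $\mathcal S$ is second countable, locally compact and Hausdorff, and $p$ is continuous and proper. The bundle $\Sigma$ is a closed subgroupoid of $G\ltimes\mathcal S$. The quotient
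$$Y=(G\ltimes\mathcal S)/\Sigma=\bigsqcup_{H\in\mathcal S}Y_H,\qquad Y_H=G_{p(H)}/H,$$
is a locally compact Hausdorff $G$-space with anchor $r(\gamma H)=r(\gamma)$. For compact $K\subset G$, the set $\{\gamma H:\gamma\in K,\ p(H)=s(\gamma)\}$ is compact. Every compact subset of $Y$ lies in such a set.

Let $C$ be the crossed product of the pull-back of $\mathcal A$ by $G\ltimes Y$. The groupoids $G\ltimes Y$ and $\Sigma$ are equivalent, and Renault's equivalence theorem [MW, Theorem 5.5] gives a $C$–$D$ imprimitivity bimodule $\mathsf X$. Both $B$ and $C_0(Y)$ map nondegenerately to $M(C)$, and $C=\overline{\operatorname{span}}\,B\,C_0(Y)$. For a representation $z$ of $D$, the induced representation $\operatorname{Ind}z$ is the representation of $B$ on $\mathsf X\otimes_z\mathcal H_z$. Induction preserves weak containment.

A *pair* $z=(H,\pi)$ is a representation $\pi$ of $A(p(H))\rtimes H$, not necessarily irreducible, regarded as a representation of $D$. On $\mathsf X\otimes_z\mathcal H_z$ we then have $\rho=\operatorname{Ind}z$ and the spectral measure $P$ of $C_0(Y)$.

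**(F1) Imprimitivity.** The functor $z\mapsto(\rho,P)$ is an equivalence between representations of $A(p(H))\rtimes H$ and representations of $C$ for which $P$ is concentrated on $Y_H$. In particular, $z$ is irreducible whenever $\operatorname{Ind}z$ is.

**(F2) Propagation.** If $f\in C_c(G,r^*\mathcal A)$ has support $K$ and $E\subset Y_H$ is compact, then $\rho(f)P(E)=P(KE)\rho(f)P(E)$. Indeed, for $\varphi,\psi\in C_c(Y)$, the element $\psi f\varphi$ is the section $(\gamma,y)\mapsto\psi(\gamma y)f(\gamma)\varphi(y)$.

**(F3) Conjugation.** For $\gamma\in G_{p(H)}$, right multiplication by $\gamma$ identifies $Y_{\gamma H\gamma^{-1}}$ with $Y_H$. The representation of $C$ induced from $\gamma z$ is equivalent to $(\rho,P^\gamma)$, where $P^\gamma(E)=P(E\gamma)$. The intertwining unitary is a constant multiple of right translation by $\gamma$. In particular $\operatorname{Ind}\gamma z\cong\operatorname{Ind}z$.

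**(F4) Isotropy.** Induction can be done in stages: $\operatorname{Ind}(H,\pi)\cong\operatorname{Ind}(S_x,\operatorname{Ind}_H^{S_x}\pi)$ for $x=p(H)$. The spectral measure of $C_0(G^{(0)})\to M(B)$ in $\rho$ is $r_*P$, which is concentrated on the orbit of $x$. If $H=S_x$, then $r$ is injective on $Y_H$, so $P$ is determined by $r_*P$. By (F1), induction from $S_x$ therefore preserves spaces of intertwiners. Hence $\operatorname{Ind}$ is an injection $\Omega/G\to\hat B$.

## 3. Limits of representations

Fix a free ultrafilter $\omega$ on $\mathbb N$. "For most $n$" means for all $n$ in some member of $\omega$.

Let $\rho_n$ be representations of a separable C\*-algebra $R$ on spaces $\mathcal H_n$. Then $R$ acts on the Hilbert space ultraproduct $\prod_\omega\mathcal H_n$. Let $\lim_\omega\rho_n$ be the restriction of this action to its essential subspace. It satisfies
$$\|(\lim\nolimits_\omega\rho_n)(b)\|=\lim\nolimits_\omega\|\rho_n(b)\|.$$

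Suppose that the $\rho_n$ are irreducible. By this formula and lower semicontinuity of norms on $\hat R$, a point $\rho\in\hat R$ is weakly contained in $\lim_\omega\rho_n$ if and only if $\rho_n\to\rho$ along $\omega$. So the limit is nonzero if most $\rho_n$ lie in a fixed compact set. Conversely, fix a strictly positive $b_0\in R$. If the limit is nonzero, then most $\rho_n$ lie in one of the compact sets
$$F_m=\{\rho\in\hat R:\|\rho(b_0)\|\ge 1/m\}.\tag{1}$$

We also use a counting fact.

**(U)** If $J_n$ are sets with $\lim_\omega|J_n|=\infty$, there are uncountably many sequences $y_n\in J_n$, defined for most $n$, any two of which differ for most $n$.

To see this, enumerate $k_n$ elements of $J_n$, where $\lim_\omega k_n=\infty$, and use the indices $\lceil tk_n\rceil$ for $0<t<1$.

**Lemma 3.1.** *Let $\mathcal F\subset\hat R$ be dense.*

1. *$R$ has bounded trace if and only if $\lim_\omega\rho_n$ acts on a separable space for every sequence in $\mathcal F$.*
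2. *$R$ has continuous trace if and only if $\lim_\omega\rho_n$ is zero or irreducible for every sequence in $\mathcal F$. In that case $\rho_n\to\rho$ implies $\lim_\omega\rho_n\cong\rho$.*

*Proof.* Write $\rho_\omega=\lim_\omega\rho_n$.

(1) For $a\ge0$ we have $\operatorname{Tr}\rho_\omega(a)\le\lim_\omega\operatorname{Tr}\rho_n(a)$. If $R$ has bounded trace, $\rho_\omega(R)$ is therefore a separable algebra of compact operators, and its essential space is separable.

Conversely, suppose that all limits act on separable spaces. Let $a=(b-\varepsilon)_+$, with $b\ge0$ and $\varepsilon>0$. The ranks of $\rho(a)$, $\rho\in\mathcal F$, are bounded. Otherwise we could choose $\rho_n$ for which the spectral subspace of $\rho_n(b)$ for $(\varepsilon,\infty)$ has dimension at least $n$. The ultraproduct of these subspaces lies in the range of $\rho_\omega(b)$, and it is nonseparable by (U).

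Thus $\operatorname{Tr}\rho(a)$ is bounded on $\mathcal F$, and hence on $\hat R$ by lower semicontinuity. Such elements $a$ are dense in $R_+$, so $R$ has bounded trace. The rank bound also gives
$$\operatorname{Tr}\rho_\omega(a)=\lim\nolimits_\omega\operatorname{Tr}\rho_n(a).\tag{2}$$

(2) Suppose that $R$ has continuous trace and $\rho_\omega\neq0$. Since $\hat R$ is Hausdorff, $\rho_\omega$ weakly contains exactly one $\rho\in\hat R$. Since $R$ is liminal, $\rho_\omega$ is a multiple of $\rho$. Fell's condition gives an element that is a rank-one projection throughout a neighbourhood of $\rho$. So the multiplicity is one.

Conversely, suppose that all limits are zero or irreducible. They act on separable spaces, so the proof of (1) applies. Let $\rho_n\in\mathcal F$ converge to $\rho\in\hat R$. Then $\rho_\omega$ is an irreducible representation by compact operators that weakly contains $\rho$, so $\rho_\omega\cong\rho$. Applying (2) to every subsequence gives $\operatorname{Tr}\rho_n(a)\to\operatorname{Tr}\rho(a)$ for every $a$ as above.

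Since $\hat R$ is first countable, for each $\delta>0$ there is an open $O\ni\rho$ with $|\operatorname{Tr}\sigma(a)-\operatorname{Tr}\rho(a)|\le\delta$ for $\sigma\in O\cap\mathcal F$. Every point of $O$ is a limit of a sequence in $O\cap\mathcal F$, so the inequality holds throughout $O$. Thus $a$ is a continuous-trace element, and $R$ has continuous trace. ∎

**Lemma 3.2.** *For representations $z_n$ of $D$, the representation of $C$ induced from $\lim_\omega z_n$ is the limit of the representations of $C$ induced from the $z_n$.*

*Proof.* The map $x\otimes(\xi_n)\mapsto(x\otimes\xi_n)$ is an isometric intertwiner. Let $x,y\in\mathsf X$, and let $(v_n)$ be a bounded sequence of vectors in the induced spaces. Then ${}_C\langle x,y\rangle v_n=x\otimes\eta_n$, where $\eta_n$ is the image of $v_n$ under the adjoint of $\xi\mapsto y\otimes\xi$. The sequence $(\eta_n)$ is bounded. Factor $x=x'd$ with $d\in D$. Then $(x\otimes\eta_n)=(x'\otimes z_n(d)\eta_n)$ lies in the range of the isometry. Such vectors span a dense subspace of the essential subspace for $C$. ∎

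## 4. The limit formula

Let $z_n=(H_n,\pi_n)$ be pairs, and put $x_n=p(H_n)$. A *frame* is a sequence $\boldsymbol\gamma=(\gamma_n)$ with $\gamma_n\in G_{x_n}$. Its *profile* is the representation
$$z^{\boldsymbol\gamma}=\lim\nolimits_\omega\gamma_nz_n$$
of $D$. If the profile is nonzero, then most of the groups $\gamma_nH_n\gamma_n^{-1}$ lie in a compact subset of $\mathcal S$, because $D$ is a $C_0(\mathcal S)$-algebra. So most $r(\gamma_n)$ lie in a compact set.

Two frames are *close* if there is a compact $K\subset G$ with $\gamma_n'\in K\gamma_nH_n$ for most $n$. This is an equivalence relation on the frames with nonzero profile. Let $\mathcal R$ be a set of representatives of its classes.

**Theorem 4.1.** *The representation $\lim_\omega\operatorname{Ind}z_n$ contains*
$$\bigoplus_{\boldsymbol\gamma\in\mathcal R}\operatorname{Ind}z^{\boldsymbol\gamma}.$$
*If $\mathcal R$ is at most countable, the two representations are equivalent.*

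Frames refine the $k$-times convergence of Archbold and Deicke [AD]. For free group actions, the first assertion corresponds to the multiplicity lower bounds of [AH1]. For compact transformation groups there is a related trace formula in [AH2, §3]. The second assertion is in the spirit of concentration-compactness arguments.

*Proof.* Let $(\rho_n,P_n)$ be induced from $z_n$ and act on $\mathcal H_n$. Let $\tilde\rho$ be the action of $B$ on $\prod_\omega\mathcal H_n$.

For a frame $\boldsymbol\gamma$, let $\mathcal N_{\boldsymbol\gamma}$ be the closure of the set of vectors $(v_n)$ such that $v_n\in P_n(K\gamma_nH_n)\mathcal H_n$ for some compact $K$ independent of $n$. Close frames give the same subspace. Frames that are not close give orthogonal subspaces, because $K\gamma_nH_n\cap K\gamma'_nH_n\ne\emptyset$ implies $\gamma_n'\in K^{-1}K\gamma_nH_n$. By (F2),
$$\mathcal M_{\boldsymbol\gamma}:=\overline{\operatorname{span}}\,\tilde\rho(B)\mathcal N_{\boldsymbol\gamma}\subset\mathcal N_{\boldsymbol\gamma}.$$

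By the description of compact subsets of $Y$, the space $\mathcal N_{\boldsymbol\gamma}$ is the essential subspace for $C_0(Y)$ in the ultraproduct of the $(\rho_n,P_n^{\gamma_n})$. Hence $\mathcal M_{\boldsymbol\gamma}$ is the essential subspace for $C$. By (F3) and Lemma 3.2, $B$ acts on it by $\operatorname{Ind}z^{\boldsymbol\gamma}$. This proves the first assertion.

Now suppose that $\mathcal R$ is countable, and put $\mathcal M=\bigoplus_{\boldsymbol\gamma\in\mathcal R}\mathcal M_{\boldsymbol\gamma}$. Fix $f\in C_c(G,r^*\mathcal A)$ with support $K$. It suffices to show that $\tilde\rho(f)$ has range in $\mathcal M$.

*Step 1: a uniform covering.* Let $L=s(K)$, and let $V$ be a compact symmetric neighbourhood of $L$ in $G$. In $Y_n=\{y\in Y_{H_n}:r(y)\in L\}$, choose a maximal subset $J_n$ such that $y'\notin Vy$ for distinct $y,y'\in J_n$. The sets $Vy$, $y\in J_n$, cover $Y_n$.

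For each compact $K'\subset G$ there is a number $N(K')$ such that
$$|J_n\cap K'y|\le N(K')\qquad\text{for all }n\text{ and all }y\in Y_{H_n}.\tag{3}$$
Indeed, by continuity of multiplication, $K'\cap r^{-1}(L)$ has a finite cover by open sets $O$ with $OO^{-1}\subset V$. Each $Oy$ contains at most one point of $J_n$.

In particular $J_n$ is countable. Choose a Borel partition of $Y_n$ into sets $E_{n,y}\subset Vy$, $y\in J_n$, and put $T_{n,y}=\rho_n(f)P_n(E_{n,y})$.

*Step 2: almost orthogonality.* By (F2), $\rho_n(f)=\sum_{y\in J_n}T_{n,y}$ strongly, and the range of $T_{n,y}$ lies in that of $P_n(KVy)$. By (3), $\sum_yP_n(KVy)\le N$, where $N=N((KV)^{-1})$. Therefore, for $J\subset J_n$ and $v\in\mathcal H_n$,
$$\Big\|\sum_{y\in J}T_{n,y}v\Big\|^2\le N\sum_{y\in J}\|T_{n,y}v\|^2\le N\sup_{y\in J}\|T_{n,y}\|^2\,\|v\|^2.\tag{4}$$

*Step 3: boundedly many pieces are large.* Fix $\varepsilon>0$ and let $J_n^\varepsilon=\{y\in J_n:\|T_{n,y}\|>\varepsilon\}$. Suppose that $y_n=\gamma_nH_n\in J_n^\varepsilon$ for most $n$. The ultraproduct of the operators $T_{n,y_n}$ is nonzero and has range in $\mathcal M_{\boldsymbol\gamma}$. So $\boldsymbol\gamma$ has nonzero profile and is close to a member of $\mathcal R$.

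By (3) and $\sigma$-compactness of $G$, each member of $\mathcal R$ is close to only countably many such sequences $(y_n)$, counted up to equality for most $n$. Since $\mathcal R$ is countable, (U) shows that $|J_n^\varepsilon|$ equals a fixed finite number for most $n$.

Consequently the ultraproduct of the operators $\sum_{y\in J_n^\varepsilon}T_{n,y}$ has range in $\mathcal M$. By (4), it lies within $\sqrt N\varepsilon$ of $\tilde\rho(f)$. Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem A

Call $\Lambda\subset\hat D$ *admissible* if it is $G$-invariant and $\operatorname{Ind}z$ is irreducible for every $z\in\Lambda$. Put
$$B_\Lambda=B\Big/\bigcap_{z\in\Lambda}\ker\operatorname{Ind}z.$$
Then $\operatorname{Ind}\Lambda$ is dense in the spectrum of $B_\Lambda$. By (F4), $\Omega$ is admissible.

**Theorem 5.1.** *Let $\Lambda$ be admissible, and read (iii) and (iii′) with $\Lambda$ in place of $\Omega$.*

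1. *$B_\Lambda$ has continuous trace if and only if $D_\Lambda$ has continuous trace, $\operatorname{Ind}z$ is irreducible for all $z\in\overline\Lambda$, and (iii) holds.*
2. *$B_\Lambda$ has bounded trace if and only if $D_\Lambda$ has bounded trace and (iii′) holds.*

*Proof.* Let $K_n$ be increasing symmetric compact sets whose interiors cover $G$. Let $F_m\subset\hat D$ be the compact sets in (1).

(1) Suppose that $B_\Lambda$ has continuous trace. By Lemma 3.1 and Theorem 4.1, every sequence in $\Lambda$ has at most one class of frames with nonzero profile, and a nonzero profile induces to an irreducible representation.

Apply this to the frame of units $(x_n)$. By (F1), $\lim_\omega z_n$ is zero or irreducible, so $D_\Lambda$ has continuous trace. Given $z\in\overline\Lambda$, choose $z_n\in\Lambda$ converging to $z$. Then $\lim_\omega z_n\cong z$, so $\operatorname{Ind}z$ is irreducible.

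If (iii) failed for $F$, there would be $z_n,\gamma_nz_n\in F\cap\Lambda$ with $\gamma_n\notin K_nH_n$. The frames $(x_n)$ and $(\gamma_n)$ would have nonzero profiles without being close, which is impossible.

Conversely, assume the three conditions, and let $z_n\in\Lambda$. Let $\boldsymbol\gamma$ and $\boldsymbol\gamma'$ have nonzero profiles. For some $m$, both $\gamma_nz_n$ and $\gamma'_nz_n$ lie in $F_m$ for most $n$. By (iii), there is a compact $K$ with $\gamma_n'\gamma_n^{-1}\in K\gamma_nH_n\gamma_n^{-1}$ for these $n$. So the frames are close.

By Theorem 4.1, $\lim_\omega\operatorname{Ind}z_n$ is zero or equivalent to a single $\operatorname{Ind}z^{\boldsymbol\gamma}$. In the latter case $z^{\boldsymbol\gamma}\in\overline\Lambda$, by Lemma 3.1 applied to $D_\Lambda$. Hence the limit is irreducible. By Lemma 3.1, $B_\Lambda$ has continuous trace.

(2) A representation $z$ of $D$ acts on a separable space if and only if $\operatorname{Ind}z$ does. By Lemma 3.1 and Theorem 4.1, $B_\Lambda$ therefore has bounded trace if and only if $D_\Lambda$ has bounded trace and $\mathcal R$ is countable for every sequence in $\Lambda$.

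If (iii′) holds, then for each $m$ the frames with $\gamma_nz_n\in F_m$ for most $n$ fall into finitely many classes. So $\mathcal R$ is countable. If (iii′) fails for $F$, we can choose $z_n\in\Lambda$ and $\gamma_{n,1},\dots,\gamma_{n,n}$ with $\gamma_{n,i}z_n\in F$ and $\gamma_{n,i}\notin K_n\gamma_{n,j}H_n$ for $i\ne j$. Then $\mathcal R$ is uncountable by (U). ∎

It remains to pass from $B_\Omega$ to $B$ without assuming amenability or any regularity of the orbit space.

**Lemma 5.2.** *If $B_\Omega$ is type I, then every irreducible representation of $B$ is equivalent to $\operatorname{Ind}z$ for some $z\in\Omega$. In particular $B=B_\Omega$.*

*Proof.* Let $L$ be irreducible. By the disintegration theorem [MW, §7], $L$ is the integrated form of a covariant representation. This consists of a quasi-invariant measure $\mu$ on $G^{(0)}$, a Borel field of representations $\pi_x$ of $A(x)$ on spaces $\mathcal H_x\ne0$, and a Borel unitary representation $U$ of $G$, with covariance holding almost everywhere.

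A conull subset of $G$ that is closed under multiplication contains $G|_W$ for some conull Borel set $W\subset G^{(0)}$ [Ra, Lemma 5.2]. So we may assume covariance at every element of $G|_W$.

For $x\in W$, the restriction $U|_{S_x}$ is Borel, hence continuous. It defines a pair $L_x=(S_x,\pi_x\rtimes U|_{S_x})$. The map $x\mapsto S_x$ is Borel, since $\{x:S_x\cap K\neq\emptyset\}$ is compact for compact $K$. Integrating against the Haar system of $\Sigma$ shows that $(L_x)$ is a measurable field of representations of $D$. For $\gamma\in G|_W$, the unitary $U_\gamma$ intertwines $\gamma L_{s(\gamma)}$ and $L_{r(\gamma)}$.

For an ideal $J$ of $B$, let $J^\flat$ be the ideal $\overline{\operatorname{span}}\langle\mathsf X,J\mathsf X\rangle_D$ of $D$. A representation $z$ kills $J^\flat$ if and only if $\operatorname{Ind}z$ kills $J$. Let $e_x(J)$ be the projection onto $\overline{L_x(J^\flat)\mathcal H_x}$. Its complement carries the largest subrepresentation of $L_x$ whose induced representation kills $J$. By (F3),
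$$U_\gamma e_{s(\gamma)}(J)U_\gamma^*=e_{r(\gamma)}(J).$$
Also $e_x(J)$ commutes with $\pi_x$. Thus $\int^\oplus e_x(J)\,d\mu(x)$ commutes with $L(B)$, and it equals $0$ or $1$.

Choose ideals $J_k$ corresponding to a countable base of $\operatorname{Prim}B$. There are constants $\epsilon_k\in\{0,1\}$ such that, for almost every $x$, we have $e_x(J_k)=\epsilon_k$ for all $k$. For such an $x$, decompose $L_x$ as a direct integral of irreducible representations. Almost every constituent $z$ satisfies
$$z(J_k^\flat)\neq0\iff\epsilon_k=1\qquad\text{for all }k.$$
Choose one such constituent $z_x\in\Omega$. The irreducible representations $\operatorname{Ind}z_x$ all have the same kernel. They factor through the type I algebra $B_\Omega$, so they are equivalent. By (F4), all these points $x$ lie in a single orbit $[x_0]$.

The map $r:Y_{S_{x_0}}\to[x_0]$ is an equivariant Borel isomorphism. It identifies $G\ltimes Y_{S_{x_0}}$ with $G|_{[x_0]}$ as Borel groupoids with Haar systems. Transporting $(\mu,\pi,U)$ and integrating gives a representation of $C$, concentrated on $Y_{S_{x_0}}$, in which $B$ acts by $L$. By (F1), $L$ is induced from an irreducible representation of $A(x_0)\rtimes S_{x_0}$. ∎

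*Proof of Theorem A.* Continuous trace and bounded trace pass to quotients and imply type I. By Lemma 5.2, $B$ has either property if and only if $B_\Omega$ has it. By (F4), $\operatorname{Ind}(H,\pi)$ is irreducible if and only if $\operatorname{Ind}_H^{S_x}\pi$ is. Both criteria now follow from Theorem 5.1.

Suppose that $B$ has continuous trace. The bijection $\Omega/G\to\hat B$ comes from (F4) and Lemma 5.2. Continuity of induction gives $\operatorname{Ind}\overline E\subset\overline{\operatorname{Ind}E}$. Conversely, suppose that $z_n\in E$ and $\operatorname{Ind}z_n\to\rho$. Then $\rho\cong\lim_\omega\operatorname{Ind}z_n\cong\operatorname{Ind}z^{\boldsymbol\gamma}$ for some frame $\boldsymbol\gamma$. Since $E$ is invariant, $z^{\boldsymbol\gamma}\in\overline E$. ∎

## 6. Proof of Theorem C

The trivial subgroups form a closed subset of $\mathcal S$, and the corresponding quotient of $D$ is $A$. Thus $\hat A$ is a closed subset of $\hat D$. Let $\Lambda\subset\hat A$ consist of those $\pi$ whose kernel has trivial stabiliser. It is invariant and dense in $\hat A$.

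We first show that $\Lambda$ is admissible. Let $\pi\in\Lambda$ lie over $x$. Then $\operatorname{Ind}\pi$ acts on $L^2(G_x;\mathcal H_\pi)$, with $P$ acting by multiplication and $A\subset M(B)$ acting by the direct integral of the $\gamma\pi$. The support projection of an ideal $I$ of $A$ is $P(\{\gamma:I\not\subset\ker\gamma\pi\})$. Countably many of these sets separate the points of $G_x$, so they generate its Borel $\sigma$-algebra. Hence $P$ takes values in $\operatorname{Ind}\pi(B)''$, and $\operatorname{Ind}\pi$ is irreducible by (F1).

Suppose that $B$ has continuous trace. By Theorem 5.1, $A=D_\Lambda$ has continuous trace and $\hat A=\overline\Lambda$ is admissible. Applying Theorem 5.1 to $\hat A$ gives (iii), which says that the action on $\hat A$ is proper.

To prove freeness, suppose that $\gamma\pi\cong\pi$. By (F3), some unitary intertwines $(\rho,P)$ and $(\rho,P^\gamma)$, where $\rho=\operatorname{Ind}\pi$. It is scalar because $\rho$ is irreducible. So $P(E\gamma)=P(E)$ for all Borel $E\subset G_x$. If $\gamma$ were not a unit, a nonempty open set $E$ with $E\gamma\cap E=\emptyset$ would contradict this.

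Conversely, let $A$ have continuous trace and let the action be free and proper. Then $\Lambda=\hat A$, and $B_\Lambda$ has continuous trace by Theorem 5.1. Each group $S_x$ acts freely and properly on the spectrum of $A(x)$. For such actions, every irreducible representation of $A(x)\rtimes S_x$ is induced from one of $A(x)$ [Gr, Theorem 24]. By induction in stages, $B_\Omega$ is a quotient of $B_\Lambda$, so it has continuous trace. By Lemma 5.2, $B=B_\Omega$. ∎

## 7. Proof of Theorem B

For a group $\Gamma$, write $\hat\Gamma_r$ for the spectrum of $C_r^*(\Gamma)$.

**Proposition 7.1.** *Let $\Gamma$ be a second countable locally compact group such that $C_r^*(\Gamma)$ is liminal with Hausdorff spectrum. Let $H$ be a closed subgroup such that $\operatorname{Ind}_H^\Gamma\pi$ is irreducible for every $\pi\in\hat H_r$. Then $N=\bigcap_{t\in\Gamma}tHt^{-1}$ is cocompact in $\Gamma$.*

*Proof.* Put $Q=\Gamma/N$. Let $\lambda$ and $\lambda_Q$ be the left regular representations of $\Gamma$ and $Q$, both regarded as representations of $\Gamma$. Let $\mathcal Z$ be the centre of $\lambda(\Gamma)''$.

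*Step 1: $\mathcal Z$ commutes with the multiplication operators $L^\infty(Q)$ on $L^2(\Gamma)$.*

Decompose the regular representation of $H$ as a direct integral of representations in $\hat H_r$. Inducing gives a decomposition of $\lambda$ into irreducible representations, in which $L^\infty(\Gamma/H)$ acts by decomposable operators. The diagonal algebra of a decomposition into irreducibles is maximal abelian in the commutant [Di, 8.5.1], so it contains $\mathcal Z$. Hence $\mathcal Z$ commutes with $L^\infty(\Gamma/H)$.

Since $\mathcal Z$ commutes with right translations, it also commutes with every $L^\infty(\Gamma/tHt^{-1})$. By second countability, $N$ is the intersection of countably many conjugates of $H$. The corresponding algebras generate $L^\infty(Q)$.

*Step 2: for every $\rho\in\hat\Gamma_r$, the representation $\rho\otimes\lambda_Q$ is a multiple of $\rho$.*

Define a unitary $W$ on $L^2(\Gamma;L^2(Q))$ by $(W\zeta)(t)=\lambda_Q(t)\zeta(t)$. Then $\delta(a)=W(a\otimes1)W^*$ is the nondegenerate homomorphism
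$$\delta:C_r^*(\Gamma)\to M\big(C_r^*(\Gamma)\otimes\mathcal K(L^2(Q))\big)$$
that integrates $\lambda\otimes\lambda_Q$.

By the Dauns–Hofmann theorem, each $\chi\in C_0(\hat\Gamma_r)$ is a central multiplier, hence an element of $\mathcal Z$. By Step 1, $\delta(\chi)=\chi\otimes1$. Therefore $\rho\otimes\lambda_Q=(\rho\otimes\mathrm{id})\circ\delta$ sends $\chi$ to the scalar $\chi(\rho)$. Since the spectrum is Hausdorff, this representation factors through $\rho(C_r^*(\Gamma))=\mathcal K(\mathcal H_\rho)$. This proves the claim.

*Step 3: a Perron–Frobenius vector.*

Choose a continuous, everywhere positive $f\in L^1(\Gamma)$ with $\lambda(f)\ge0$ and $\|\lambda(f)\|=1$. A suitable rapidly convergent sum of functions $g_j^**g_j$, with $g_j\in C_c(\Gamma)_+$, will do. Choose $\rho\in\hat\Gamma_r$ with $\|\rho(f)\|=1$. Since $\rho(f)$ is compact and positive, $1$ is an eigenvalue.

Let $\mathcal C=C_0(Q)\rtimes\Gamma$. It has a representation $\Pi_\lambda$ on $L^2(\Gamma\times Q)$ given by
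$$(\Pi_\lambda(c)\zeta)(t,q)=\int c(k,q)\,\zeta(k^{-1}t,k^{-1}q)\,dk.$$
The range lies in $M(C_r^*(\Gamma)\otimes\mathcal K(L^2(Q)))$, so we can form $\Pi_\rho=(\rho\otimes\mathrm{id})\circ\Pi_\lambda$. Choose an irreducible representation $\Pi=M\rtimes u$ of $\mathcal C$ that factors through $\Pi_\rho(\mathcal C)$. For every multiplier $m$ of $\mathcal C$,
$$\|\Pi(m)\|\le\|\Pi_\rho(m)\|\le\|\Pi_\lambda(m)\|.$$
By Step 2, $u$ is thus a multiple of $\rho$. Let $E\neq0$ be the projection onto the $1$-eigenspace of $u(f)$.

Let $\mathcal P\subset\mathcal C$ be the cone of pointwise nonnegative functions in $C_c(\Gamma\times Q)$. We claim that
$$E\,\Pi(c)E\ge0\qquad(c\in\mathcal P).\tag{5}$$
After scaling, $c(k,q)\le f(k)$ everywhere. For $w\in\mathbb C$ with $|1-w|\le1$, we then have $|f(k)-wc(k,q)|\le f(k)$. The integral formula for $\Pi_\lambda$ gives
$$\|\Pi(f-wc)\|\le\|\Pi_\lambda(f-wc)\|\le\|(\lambda\otimes\lambda_Q)(f)\|=1.$$
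Let $\xi$ be a unit vector in the range of $E$, and put $\tau=\langle\Pi(c)\xi,\xi\rangle$. Then $|1-w\tau|\le1$, so $\operatorname{Re}(w\tau)\ge0$. The argument of $w$ can be any number in $(-\pi/2,\pi/2)$. Hence $\tau\ge0$, proving (5).

For $c_1,c_2\in\mathcal P$, each product $c_1f^{*n}c_2$ lies in the norm closure of $\mathcal P$. Also $u(f)^n\to E$ strongly. By (5), $E\Pi(c_1)E\Pi(c_2)E$ is therefore positive. So the self-adjoint operators $E\Pi(c_1)E$ and $E\Pi(c_2)E$ commute.

The cone $\mathcal P$ spans a dense subspace of $\mathcal C$, and $\Pi$ is irreducible. Hence $E$ has rank one. It follows that $u\cong\rho$. In particular, $u(g)$ is compact for every $g\in C_c(\Gamma)$.

*Step 4: $Q$ is compact.*

Let $\xi$ span the range of $E$. Choose $\varphi\in C_c(Q)_+$ with $\eta=M(\varphi)\xi\ne0$. For $g\in C_c(\Gamma)_+$ we have $\varphi g\varphi\in\mathcal P$, so $\langle u(g)\eta,\eta\rangle\ge0$ by (5). Thus the coefficient $k\mapsto\langle u(k)\eta,\eta\rangle$ is pointwise nonnegative. The same then holds for each translate $\eta_t=u(t)\eta$.

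Choose $g,g'\in C_c(\Gamma)_+$ with $g(e)>0$ and $g'*g\ge g$ pointwise. Put $v_t=u(g)\eta_t$. Then $\langle v_t,\eta_t\rangle>0$, so $v_t\neq0$. Nonnegativity of the coefficients also gives
$$\|u(g')v_t\|^2=\iint (g'*g)(k)\,(g'*g)(l)\,\langle u(l^{-1}k)\eta_t,\eta_t\rangle\,dk\,dl\ \ge\ \|v_t\|^2.\tag{6}$$

With respect to the spectral measure of $M$, the vector $v_t$ is supported in the compact set $(\operatorname{supp}g)\,t\,(\operatorname{supp}\varphi)\subset Q$. If $Q$ were not compact, infinitely many of these sets would be pairwise disjoint. The corresponding vectors $v_t$ would be orthogonal, and (6) would contradict the compactness of $u(g')$. ∎

*Proof of Theorem B.* Here $D=C^*(\Sigma)$. If (a) holds, then $x\mapsto S_x$ is a continuous section of $p$ and has closed range. So $\Omega$ is closed and $D_\Omega=C^*(\operatorname{Iso}(G))$.

Assume (a)–(c). Then (i) is (b), and (ii) is automatic. Condition (iii) follows from (c), because a compact subset of $\hat D$ has compact image in $G^{(0)}$. By Theorem A, $C^*(G)$ has continuous trace.

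Conversely, suppose that $C^*(G)$ has continuous trace, so that (i)–(iii) hold. Let $1_H$ and $\lambda_H$ be the trivial and regular representations of $H\in\mathcal S$, regarded as representations of $D$. The Haar system and the fibrewise modular function of $\Sigma$ are continuous. Hence, for $d\in D$, the function $H\mapsto1_H(d)$ is continuous and $H\mapsto\|\lambda_H(d)\|$ is lower semicontinuous.

Since $p$ is proper, (a) will follow if we show that $x_n\to x$ and $S_{x_n}\to H$ imply $H=S_x$. The representations $1_{S_{x_n}}$ and $\lambda_{S_{x_n}}$ factor through $D_\Omega$. By the continuity properties above, so do $1_H$ and $\lambda_H$. By (ii), $\operatorname{Ind}_H^{S_x}\pi$ is therefore irreducible for $\pi=1_H$ and for all $\pi\in\hat H_r$.

The algebra $C_r^*(S_x)$ is a quotient of $D_\Omega$, so it has continuous trace. By Proposition 7.1, $S_x/H$ is a homogeneous space of a compact quotient of $S_x$. The constants then form a nonzero invariant subspace of the irreducible representation $\operatorname{Ind}_H^{S_x}1_H$ on $L^2(S_x/H)$. Thus $L^2(S_x/H)$ is one-dimensional, and $H=S_x$.

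This proves (a), and (b) is now (i). Finally, (c) is (iii) applied to the compact set $\{(H,1_H):p(H)\in L\}$. ∎
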